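\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.33in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\O}{\mathrm O}
\newcommand{\Cob}{\mathsf{Cob}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\Csp}{\mathsf{Csp}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The Smith Homomorphism and Functors Between Bordism Categories}
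\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a symmetric monoidal functor between bordism categories cannot lower dimension unless it sends every manifold to the empty set. This holds for Atiyah's ordinary bordism categories, with no locality or coherence assumptions, and for all tangential structures apart from a restriction in dimension two. Consequently no nonzero Smith homomorphism of positive codimension lifts to bordism categories, extended or not. This answers a question of Debray, Devalapurkar, Krulewski, Liu, Pacheco-Tallaj, and Thorngren. The obstruction is homotopical: for $n\ge 3$, every nontrivial $n$-dimensional field theory valued in cospans of spaces takes $T^{n-2}\times\Sigma_3$ to a space with too much cohomology to be a manifold of dimension less than $n$. We finish by describing what remains of the symmetry breaking long exact sequence for noninvertible field theories.
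\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Suppose $N$ is a closed $n$-manifold and $L\to N$ is a real line bundle. The zero set of a generic section of $L$ is a hypersurface, well defined up to bordism. Now cut $N$ into two bordisms. The hypersurface is cut into two bordisms as well, so taking zero sets looks like a functor from $n$-dimensional to $(n-1)$-dimensional bordisms. The difficulty is the choice of section. One could try to choose sections for all bordisms at once, or give up on sections and look for any functor whose values lie in the correct bordism classes.

On bordism groups, this construction is Conner-Floyd's \emph{Smith homomorphism}~\cite{CF64}. Debray, Devalapurkar, Krulewski, Liu, Pacheco-Tallaj, and Thorngren~\cite{Smith} develop it in general. Given a stable tangential structure $\xi$, a rank-zero virtual bundle $V\to X$, and a vector bundle $W\to X$ of rank $r\ge1$, they place it in a long exact sequence
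\begin{equation}\label{LES}
\dotsb\to\Omega_n^\xi(S(W)^{V})\xrightarrow{p}\Omega_n^\xi(X^V)\xrightarrow{\sm_W}\Omega_{n-r}^\xi(X^{V+W-r})\xrightarrow{\delta}\Omega_{n-1}^\xi(S(W)^V)\to\dotsb
\end{equation}
The Anderson dual of $\sm_W$ computes the anomaly of a quantum field theory from the anomaly of a defect in a symmetry-broken phase~\cite{HKT,SBLES}. Anomalies are invertible field theories, and for these bordism spectra suffice. A noninvertible theory sees the whole bordism category. With such theories in mind, the introduction of~\cite{Smith} ends by asking whether $\sm_W$ comes from a morphism of bordism categories.

We show that it does not, and that the reason has nothing to do with the particular bundle $W$. Write $\Cob_n^\theta$ for the ordinary category of closed $(n-1)$-manifolds and diffeomorphism classes of bordisms, all with tangential structure $\theta\colon B\to B\O(n)$. Call a functor \emph{trivial} if all of its values, on objects and on morphisms, are empty.

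\begin{thm*}[Theorem~\ref{main}]
Let $n>m\ge0$, and let $\theta$ and $\theta'$ be tangential structures in dimensions $n$ and $m$. If $n=2$, assume that $\theta$ is pulled back from $B\O(3)$. Then every symmetric monoidal functor $\Cob_n^\theta\to\Cob_m^{\theta'}$ is trivial.
\end{thm*}

The inequality is sharp, since multiplying by $S^{m-n}$ gives a nontrivial functor to the unoriented bordism category whenever $m\ge n$. The structures in~\eqref{LES} are stable, so the condition in dimension two holds for them.

\begin{cor*}[Corollary~\ref{nolift}]
The homomorphism $\sm_W$ in~\eqref{LES} is induced by a symmetric monoidal functor of bordism categories if and only if it is zero. The same is true for bordism $k$-categories and $(\infty,k)$-categories.
\end{cor*}

We deduce the theorem from a statement about homotopy types. Let $\Csp$ be the category of spaces and homotopy classes of cospans, and let $\Sigma_3$ be the closed oriented surface of genus three.

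\begin{thm*}[Theorem~\ref{homotopical}]
Let $n\ge3$ and let $F\colon\Cob_n^\theta\to\Csp$ be a nontrivial symmetric monoidal functor. For some $\theta$-structure on $T^{n-2}\times\Sigma_3$, the space $F(T^{n-2}\times\Sigma_3)$ has a component $M$ with
\[\dim H^{n-1}(M;\Z/2)\ge3.\]
\end{thm*}

Thus for $n\ge 3$ it does not help to enlarge the target to topological manifolds or Poincar\'e complexes of dimension less than $n$. In codimension at least two, it does not even help to allow arbitrary singular zero sets.

Next we describe the proof. A symmetric monoidal functor preserves traces, so it satisfies $F(Y\times S^1)\simeq F(Y)\times S^1$. If we could iterate this formula, we would find an $n$-torus in $F(T^n)$. In an unextended theory the formula can be used only once, and its iterate can be false.

\begin{example}
For $m\ge3$, the sphere $S^{m-1}$ is a commutative Frobenius algebra in the oriented $m$-dimensional bordism category. The corresponding two-dimensional theory sends a surface of genus $g$ to $\#_g(S^1\times S^{m-1})$. Its value on $T^2$ contains only one circle.
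\end{example}

We get around this by passing back and forth between objects and morphisms. A circle factor of a space gives a derivation of its cohomology ring. Given an object $Y=T^k\times Q$, we embed it in the closed manifold $N=T^k\times Q^+$, where $Q^+$ is $Q\times S^1$ with two handles added. The handles force every degree $-1$ derivation of the cohomology of the relevant component of $F(N)$ to descend to $F(Y)$. On the other hand, $N$ is the product of a circle with the object $T^{k-1}\times Q^+$, so we can induct on $k$. We analyze the handles in \S\ref{s:frob} and carry out the induction in \S\ref{s:tori}. This treats functors which are nonempty on a sphere. In \S\ref{s:main} we show that all other functors are trivial.

The closest earlier work is Schommer-Pries's theorem that tori detect invertibility~\cite{SP18}, which builds on work of Freed-Teleman. It also uses dimensional reduction along tori, and it has a similar exception in dimension two. It applies to theories extended at least once, where a handle is itself a morphism; here we cannot cut along manifolds with corners. Frobenius algebras in the category of relations are studied by Mehta-Zhang~\cite{MZ}, and \S\ref{s:frob} treats a linear special case. The use of derivations as a substitute for circle factors is familiar from the theory of Gottlieb groups~\cite{Got65}.

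In \S\ref{s:smith} we return to Smith homomorphisms and field theories. Proposition~\ref{fiber} there gives a symmetry breaking fiber sequence for noninvertible extended theories. It is a formal consequence of the cobordism hypothesis, and nothing else in the paper depends on that hypothesis.

We do not classify functors $\Cob_n\to\Cob_m$ for $m\ge n$. It would be interesting to know whether, for $n\ge3$, each of them agrees in homology with a fiber bundle construction.

\section{Bordism categories and cospans}\label{s:background}

In this section we fix conventions and record two consequences of the Mayer-Vietoris sequence. Throughout, $H(-)$ denotes the direct sum of the cohomology groups $H^i(-;\Z/2)$. Symmetric monoidal functors are strong, and we suppress their structure isomorphisms.

\subsection{Bordism categories and traces}

Given $\theta\colon B\to B\O(n)$, a \emph{$\theta$-structure} on a rank-$n$ vector bundle is a bundle map to the bundle classified by $\theta$. The objects of $\Cob_n^\theta$ are closed $(n-1)$-manifolds $Y$ with a $\theta$-structure on $TY\oplus\R$. The morphisms are compact $\theta$-bordisms, up to diffeomorphism and homotopy of structure, both relative to the boundary. The tensor product is disjoint union. When $n=0$, the only object is $\varnothing$.

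We write $\Cob_n^\fr$ when $B$ is a point. A point of $B$, with a frame in the fiber over it, determines a functor $\Cob_n^\fr\to\Cob_n^\theta$. We call $\theta$ \emph{once-stable} if it is the homotopy pullback of a tangential structure over $B\O(n+1)$.

Every object of $\Cob_n^\theta$ is dualizable. The partial trace $\tr_Y(U)$ of a bordism $U\colon Y_0\amalg Y\to Y_1\amalg Y$ is obtained by gluing the two copies of $Y$. In particular, $\tr_Y(\id_Y)=Y\times S^1$, with its translation-invariant structure. Symmetric monoidal functors preserve partial traces.

\subsection{Cospans and cohomology relations}

\begin{definition}
The objects of $\Csp$ are spaces with the homotopy type of a CW complex. A morphism from $A_0$ to $A_1$ is a diagram $A_0\to M\leftarrow A_1$, up to homotopy equivalences of $M$ that commute with the two maps up to homotopy. Composition is homotopy pushout, and the tensor product is disjoint union.
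\end{definition}

We use the same symbol for a cospan and its middle space. Taking underlying spaces defines a symmetric monoidal functor $\Cob_m^{\theta'}\to\Csp$. Every object of $\Csp$ is self-dual, and the partial trace of $M\colon A_0\amalg A\to A_1\amalg A$ is
\[\widehat M=M\cup(A\times[0,1]),\]
where the cylinder is attached along the two maps $i_0,i_1\colon A\to M$.

\begin{lemma}\label{wang}
There is an exact sequence
\[H^*(\widehat M)\longrightarrow H^*(M)\xrightarrow{i_0^*-i_1^*}H^*(A)\xrightarrow{\ \tau\ }H^{*+1}(\widehat M).\]
The map $\tau$ is $H(\widehat M)$-linear, and the product of any two classes in its image is zero.
\end{lemma}
\begin{proof}
This is the sequence of the pair $(\widehat M,M)$. Classes in the image of $\tau$ are pulled back from the suspension $\widehat M/M=\Sigma(A_+)$.
\end{proof}

\begin{definition}
The \emph{cohomology relation} of a cospan $M\colon A_0\to A_1$ is the image $\rho(M)$ of $H(M)\to H(A_0)\times H(A_1)$.
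\end{definition}

This is a graded subring of $H(A_0)\times H(A_1)$. Its degree-zero part $\rho^0(M)$ records exactly which components of $A_0\amalg A_1$ are joined in $M$. By Mayer-Vietoris, two classes which agree on the common end of two cospans extend over the composite. Therefore $\rho$ is a symmetric monoidal functor from $\Csp$ to the category of sets and relations, with the Cartesian product.

\section{Frobenius algebras in cospans}\label{s:frob}

In this section we show that cohomology relations cannot distinguish a disk from a disk with two handles. The arguments are algebraic and apply to any commutative Frobenius algebra in $\Csp$.

Let $(A,\mu,\eta)$ be a commutative algebra in $\Csp$, and put $E\coloneqq\rho(\eta)\subset H(A)$.

\begin{lemma}\label{algebra}
There is a degree-preserving linear projection $\pi\colon H(A)\to E$ such that
\begin{equation}\label{mult}
\rho(\mu)=\{(a,b;\,a+b+e): \pi(a)=\pi(b)=e\}.
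\end{equation}
In degree zero $\pi$ is the identity, so $\rho^0(\mu)=\{(a,a;a):a\in H^0(A)\}$.
\end{lemma}
\begin{proof}
The unit axiom for the relation $\rho(\mu)$ says two things:
\begin{enumerate}
\item for each $a$, there is an $e\in E$ with $(e,a;a)\in\rho(\mu)$;
\item if $e\in E$ and $(e,a;b)\in\rho(\mu)$, then $a=b$.
\end{enumerate}
By (2), $(0,0;b)\in\rho(\mu)$ implies $b=0$. Since $\rho(\mu)$ is a linear subspace, it is the graph of a partially defined operation, which we write $a*b$. This operation is commutative. It is also associative, in the sense that either bracketing is defined if the other is, and then they agree.

If $e$ and $e'$ both satisfy (1) for $a$, then $(0,e+e';0)\in\rho(\mu)$, and so $e=e'$ by (2). Call this element $\pi(a)$. Uniqueness shows that $\pi$ is linear and preserves degree. For $e\in E$ we have $e=\pi(e)*e=e*\pi(e)=\pi(e)$, so $\pi$ is a projection.

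If $a*b=(a*\pi(a))*b$ is defined, then so is $\pi(a)*b$, and therefore $\pi(a)=\pi(b)$. Conversely, if $\pi(a)=\pi(b)=e$, then $\rho(\mu)$ contains
\[(a,e;a)+(e,b;b)+(e,e;e)=(a,b;\,a+b+e).\]
This proves~\eqref{mult}.

Finally, suppose $a\in H^0(A)$ and $\pi(a)=0$. The ring $\rho(\mu)$ contains $(a,0;a)$ and $(0,a;a)$, hence their product $(0,0;a^2)$. Thus $a=a^2=0$.
\end{proof}

Now suppose that $\varepsilon\colon A\to\varnothing$ is a morphism for which $\varepsilon\mu$ is a duality pairing, with copairing $c$. Define
\begin{equation}\label{handles}
\Delta\coloneqq(\mu\amalg\id)(\id\amalg c),\qquad h\coloneqq\tr_A(\Delta),\qquad g\coloneqq\mu(h\amalg h).
\end{equation}
Both $h$ and $g$ are morphisms $\varnothing\to A$. For the circle in the oriented bordism category, these formulas describe a pair of pants, a punctured torus, and a punctured surface of genus two.

\begin{lemma}\label{twohandles}
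We have $\rho(g)=\rho(\eta)$ and $\rho^0(\Delta)=\{(a;a,a):a\in H^0(A)\}$.
\end{lemma}
\begin{proof}
In the category of relations, the zigzag identities say that a duality pairing is the graph of a bijection and its copairing is the graph of the inverse. Our pairing is
\[\{(a,b):a*b\in\rho(\varepsilon)\}.\]
Taking $a=e\in E$, we find that there is exactly one $\gamma(e)\in\rho(\varepsilon)$ with $\pi(\gamma(e))=e$. The pairing is symmetric, so both it and the copairing consist of the pairs $(a,b)$ with $\pi(a)=\pi(b)=e$ and $a+b+e=\gamma(e)$ for some $e\in E$. Together with~\eqref{mult}, this gives
\[\rho(\Delta)=\{(a;\,a+b+\gamma(e),\,b):\pi(a)=\pi(b)=e\}.\]
In degree zero both $\pi$ and $\gamma$ are the identity, which proves the second claim. Taking the partial trace imposes $a=b$, so $\rho(h)=\gamma(E)$. The product $\gamma(e)*\gamma(e')$ is defined only when $e=e'$, and then it equals $2\gamma(e)+e=e$. Hence $\rho(g)=E$.
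\end{proof}

\section{Tori and derivations}\label{s:tori}

This section contains the main argument. We fix $n\ge3$, a symmetric monoidal functor $F\colon\Cob_n^\fr\to\Csp$, and a point $x\in F(S^{n-1})$. Here $S^{n-1}$ is framed as the boundary of the standard disk $D^n\subset\R^n$.

\subsection{Distinguished components}

The functor $F$ need not preserve connectedness, but $x$ lets us keep track of one component. Let $U$ be a connected framed bordism. Removing a disk gives a factorization $U=U^\circ\circ(\id\amalg D^n)$. The bordism $U^\circ$ is well defined. Indeed, the space of embeddings $D^n\to U$, together with a homotopy from the induced framing to the standard one, is homotopy equivalent to $U$ and hence connected, so isotopy extension applies. Thus $x$ singles out a component of
\[F(U)=F(U^\circ)\cup_{F(S^{n-1})}F(D^n).\]

\begin{definition}
If $N$ is a closed connected framed $n$-manifold, let $F_x(N)\subset F(N)$ be this component. If $Y$ is a connected object, then $F(Y\times[0,1])$ is the identity cospan of $F(Y)$, and we let $F_x(Y)\subset F(Y)$ be the component corresponding to its distinguished component.
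\end{definition}

Since $(Y\times S^1)^\circ$ is a partial trace of $(Y\times[0,1])^\circ$, we have
\begin{equation}\label{trace}
F_x(Y\times S^1)\simeq F_x(Y)\times S^1.
\end{equation}

\subsection{Adding two handles}

For $0\le k\le n-2$, let $\mathsf D_k$ be the category of $(n-k)$-dimensional bordisms $U$ with a framing of $TU\oplus\R^k$. Multiplication by the Lie-framed torus is a symmetric monoidal functor
\[T^k\times-\colon\mathsf D_k\longrightarrow\Cob_n^\fr.\]
For $k\ge1$, a closed bordism in $\mathsf D_k$ is described by the same data as an object of $\mathsf D_{k-1}$.

Fix $1\le k\le n-2$ and put $j=n-1-k\ge1$. The sphere $S^j=\partial D^{j+1}$ is a commutative algebra in $\mathsf D_k$. Its unit is the disk and its multiplication is the disk with two holes; commutativity uses $j+1\ge2$. Since $k\ge1$ and $TS^{j+1}\oplus\R$ is trivial, the framing of the disk extends over $S^{j+1}$. Let $\varepsilon$ be the complementary disk. Then $\varepsilon\mu$ is a cylinder with both ends incoming, so it is a duality pairing.

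Therefore $S\coloneqq T^k\times S^j$ is a commutative Frobenius algebra in $\Cob_n^\fr$. Let $P=T^k\times D^{j+1}$ be its unit, and let $G\colon\varnothing\to S$ be the bordism $g$ defined by~\eqref{handles}. Applying Lemma~\ref{twohandles} to $F(S)$ gives
\begin{equation}\label{same}
\rho(F(G))=\rho(F(P)).
\end{equation}

Let $Q$ be a connected object of $\mathsf D_k$, and put $Y=T^k\times Q$. Remove a disk from $Q\times[0,1]$ and multiply by $T^k$ to obtain a bordism $C\colon Y\amalg S\to Y$. Then $C\circ(\id\amalg P)=\id_Y$. Define
\begin{equation}\label{defN}
U\coloneqq C\circ(\id\amalg G),\qquad N\coloneqq\tr_Y(U).
\end{equation}
By construction, $N=T^k\times Q^+$ for a closed connected bordism $Q^+$ in $\mathsf D_k$. The underlying manifold of $Q^+$ is
\[(Q\times S^1)\mathbin{\#}(S^1\times S^j)\mathbin{\#}(S^1\times S^j).\]

\begin{proposition}\label{quotient}
Put $K=F_x(Y)$ and $M=F_x(N)$. The map $F(Y)\to F(N)$ sends $K$ into $M$. There are linearly independent classes $\alpha,\beta_1,\beta_2\in H^1(M)$, with pairwise products zero, such that restriction induces an isomorphism
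\[H(M)/\operatorname{Ann}(\alpha)\xrightarrow{\ \cong\ }H(K).\]
\end{proposition}
\begin{proof}
We begin with two statements about components.

First, place the marking disk $D^n$ inside $C$. By~\eqref{same}, the cospans $F(U^\circ)$ and $F((Y\times[0,1])^\circ)$ have the same cohomology relation. They therefore join the same components of their boundaries, and this remains true after attaching $F(D^n)$. Thus $x$ and $K$ lie in the same component of $F(U)$, and $K$ maps into $M$.

Second, the component of $F(C)$ containing the incoming copy of $K$ also contains some component $S_0$ of $F(S)$. If it did not, it would be an entire component of $F(Y\times[0,1])=F(C)\cup_{F(S)}F(P)$, disjoint from $F(P)$. But we may place the marking disk inside $P$, and then $x\in F(P)$ lies in the component of $K$.

Now apply Lemma~\ref{wang} to $F(N)=\tr_{F(Y)}F(U)$. By~\eqref{same}, $\rho(F(U))$ is the identity relation on $H(F(Y))$. It follows that $i_0^*-i_1^*=0$, so $\tau$ is injective. It also follows that every class on $F(Y)$ extends over $F(U)$, and hence over $F(N)$. Let $1_K\in H^0(F(Y))$ be the characteristic function of $K$, and put $\alpha=\tau(1_K)\in H^1(M)$. For $a\in H(M)$, linearity of $\tau$ gives
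\[\alpha a=\tau(a|_K).\]
Therefore $H(M)\to H(K)$ is surjective with kernel $\operatorname{Ann}(\alpha)$.

It remains to construct $\beta_1$ and $\beta_2$. Each of the two handles of $G$ is a partial trace over $S$. Undoing these traces, we can write $U=\tr_{S\amalg S}(U')$, so that $F(N)$ is the trace of $F(U')$ over
\[A=F(Y)\amalg F(S)\amalg F(S).\]
By the formula for $\rho^0(\Delta)$, the two images in $F(U')$ of any point of either copy of $F(S)$ lie in the same component. In particular, $F(U')\to F(U)$ is a bijection on components. Since $\rho^0(F(U))$ is the identity, the two images of any point of $F(Y)$ also lie in the same component of $F(U')$. Lemma~\ref{wang} now shows that $\tau\colon H^0(A)\to H^1(F(N))$ is injective.

Let $\beta_1$ and $\beta_2$ be the images of the characteristic functions of the two copies of $S_0$ in $A$. The image of $1_K$ is still $\alpha$. So the three classes are linearly independent, and their products vanish by Lemma~\ref{wang}. Finally, the formulas for $\rho^0(\Delta)$ and $\rho^0(\mu)$ show that both copies of $S_0$ in $A$ are joined to the copy of $S_0$ in $F(C)$, and hence to $K$. Thus $\beta_1$ and $\beta_2$ are supported on $M$.
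\end{proof}

\subsection{The induction}

\begin{definition}
A connected space $M$ \emph{has $k$ cohomological circles} if there are classes $t_1,\dots,t_k\in H^1(M)$ and derivations $\partial_1,\dots,\partial_k$ of $H(M)$ of degree $-1$ such that $\partial_it_i=1$ and $\partial_it_l=0$ for $i\ne l$.
\end{definition}

If $M$ has $k$ cohomological circles, then $M\times S^1$ has $k+1$. Indeed, $H(M\times S^1)=H(M)[t]/(t^2)$, and we adjoin the class $t$ and the derivation $\partial/\partial t$.

\begin{lemma}\label{killed}
Suppose $M$ is connected and $u,v\in H^1(M)$ are linearly independent classes with $uv=0$. Then every derivation of $H(M)$ of degree $-1$ annihilates $u$ and $v$.
\end{lemma}
\begin{proof}
We have $0=\partial(uv)=(\partial u)v+(\partial v)u$, where $\partial u$ and $\partial v$ are scalars.
\end{proof}

\begin{proposition}\label{circles}
Let $0\le k\le n-2$ and let $Q$ be a connected object of $\mathsf D_k$. Then $F_x(T^k\times Q)$ has $k$ cohomological circles. If $k\ge1$, so does $F_x(N)$, where $N$ is as in~\eqref{defN}.
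\end{proposition}
\begin{proof}
We induct on $k$, for all $Q$ at once. There is nothing to prove for $k=0$. For $k\ge1$, regard $Q^+$ as an object of $\mathsf D_{k-1}$. The framing of $N$ is invariant under $T^k$, so $N$ is the trace of the identity of the object $T^{k-1}\times Q^+$. By~\eqref{trace} and the inductive hypothesis,
\[M=F_x(N)\simeq F_x(T^{k-1}\times Q^+)\times S^1\]
has $k$ cohomological circles $(t_i,\partial_i)$.

Let $\alpha$ be as in Proposition~\ref{quotient}. By Lemma~\ref{killed}, $\partial_i\alpha=0$. If $\alpha a=0$, then $\alpha\,\partial_ia=\partial_i(\alpha a)=0$, so each $\partial_i$ preserves $\operatorname{Ann}(\alpha)$. The derivations therefore descend to $H(F_x(T^k\times Q))$, where they are dual to the restrictions of the $t_i$.
\end{proof}

\begin{corollary}\label{rankthree}
For some framing of $T^{n-2}\times\Sigma_3$, we have $\dim H^{n-1}(F_x(T^{n-2}\times\Sigma_3))\ge3$.
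\end{corollary}
\begin{proof}
Take $k=n-2$ and $Q=S^1$, so that $Q^+=\Sigma_3$. Let $u$ lie in the three-dimensional span of $\alpha,\beta_1,\beta_2$. Every $\partial_i$ annihilates $u$ by Lemma~\ref{killed}, so
\[\partial_1\cdots\partial_{n-2}(t_1\cdots t_{n-2}\,u)=u.\]
Thus multiplication by $t_1\cdots t_{n-2}$ embeds this span in $H^{n-1}(F_x(N))$.
\end{proof}

\section{Functors that lower dimension}\label{s:main}

In this section we show that a functor which is empty on spheres is empty on everything, and then prove the main theorems.

\subsection{Building manifolds from disks}

Handles are attached along hypersurfaces with boundary, whereas composition in $\Cob_n^\theta$ glues along closed hypersurfaces. The next lemma trades the first operation for the second, at the cost of passing to a submanifold afterwards.

\begin{lemma}\label{generation}
Assume that $n\ne2$ or that $\theta$ is once-stable. Let $\mathcal G$ be a class of compact $n$-dimensional $\theta$-manifolds which contains all disks and is closed under
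\begin{enumerate}
\item diffeomorphism, homotopy of $\theta$-structure, and disjoint union;
\item gluing along boundary components;
\item passing to compact codimension-zero submanifolds of the interior.
\end{enumerate}
Then $\mathcal G$ contains every compact $\theta$-manifold.
\end{lemma}
\begin{proof}
Each component of the attaching region $S^{p-1}\times D^{n-p}$ of a handle is orientable and has nonnegative Euler characteristic. By induction on handles, it suffices to prove the following. Let $\Sigma\subset M$ be a connected, orientable, two-sided, neatly embedded hypersurface with $\chi(\Sigma)\ge0$, and let $M'$ be $M$ cut along $\Sigma$, with corners smoothed. If $M'\in\mathcal G$, then $M\in\mathcal G$.

If $\Sigma$ is closed, this follows from (2). So assume $\partial\Sigma\ne\varnothing$, which implies $n\ge2$. Choose a neighborhood $\Sigma\times[-1,1]$, with coordinate $s$ and vertical unit vector $e$. After a homotopy, the $\theta$-structure there is pulled back from a structure on $T\Sigma\oplus\R$. Add collars to $M'$ so that the side $s\le0$ continues up to $s=1$ and the side $s\ge0$ continues down to $s=-1$. Now $M'$ contains two disjoint copies of $\Sigma\times[-1,1]$.

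Let $\Sigma_0\subset\Sigma$ be the complement of an open collar of the boundary. Choose a smooth compact region $R\subset\operatorname{int}(\Sigma)\times[0,1)$ which is a thickened copy of $\Sigma$ and meets $s=0$ exactly in $\Sigma_0$. If $n\ge3$, attach $\chi(\Sigma)$ small trivial $1$-handles to its top, so that $\chi(R)=0$. Both $\partial R$ and $\partial R\setminus\Sigma_0$ are connected.

Remove the interior of $R$ from the first copy of $\Sigma\times[-1,1]$, and remove the interior of its mirror image from the second. The result lies in $\mathcal G$ by (3). Glue the two new boundary components by the reflection $s\mapsto-s$, and call the resulting manifold $M''$. In $M''$, the two original sides are joined along $\Sigma_0$. Hence $M''$ contains the complement of a collar of $\partial M$ in $M$, which is a copy of $M$. By (2) and (3), we are done once we match the $\theta$-structures along $\partial R$ by a homotopy which is constant on $\Sigma_0$.

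Let $\nu$ be the outward unit normal of $R$, and write $r_v$ for reflection in a unit vector $v$. Along $\partial R$, the two $\theta$-structures differ by the automorphism $r_er_\nu$ of the pullback of $T\Sigma\oplus\R$. On $\Sigma_0$ we have $\nu=-e$. So it suffices to deform $\nu$ to $-e$ through unit vector fields, relative to $\Sigma_0$.

Suppose $n\ge3$. The only obstruction lies in $H^{n-1}(\partial R,\Sigma_0;\Z)$, and this group maps isomorphically to $H^{n-1}(\partial R;\Z)\cong\Z$. Since $e$ extends over $R$ without zeros, the Poincar\'e-Hopf theorem identifies the obstruction with $\pm\chi(R)=0$.

If $n=2$, then $\theta$ is once-stable, so we may add a trivial line bundle before making the deformation. The unit sphere bundle then has fiber $S^2$ over the circle $\partial R$, and there is no obstruction.
\end{proof}

\begin{proposition}\label{empty}
Assume that $n\ne2$ or that $\theta$ is once-stable. Let $F\colon\Cob_n^\theta\to\Csp$ be a symmetric monoidal functor whose restriction to $\Cob_n^\fr$, for every choice of point and frame, sends $S^{n-1}$ to $\varnothing$. Then $F$ is trivial.
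\end{proposition}
\begin{proof}
Let $\mathcal G$ be the class of compact $\theta$-manifolds $M$ for which $F(M)$ is empty. This does not depend on how we divide $\partial M$ into incoming and outgoing parts. Indeed, if $F(M)$ is empty for one division, then $F$ is empty on every boundary component. It then takes the corresponding evaluations and coevaluations to isomorphisms in $\Csp$ with one end empty, and these are empty.

The class $\mathcal G$ satisfies (1) and (2) of Lemma~\ref{generation} because $F$ preserves disjoint unions and partial traces. It satisfies (3) because $M$ is the composite of the submanifold with its complement. Finally, every $\theta$-disk is equivalent to the image of the standard framed disk for some point and frame. That disk embeds in $S^{n-1}\times[0,1]$, which lies in $\mathcal G$ by hypothesis. So $F$ is empty on all bordisms, and hence on all objects.
\end{proof}

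\subsection{The main theorems}

\begin{theorem}\label{homotopical}
Let $n\ge3$ and let $F\colon\Cob_n^\theta\to\Csp$ be a nontrivial symmetric monoidal functor. For some $\theta$-structure on $T^{n-2}\times\Sigma_3$, the space $F(T^{n-2}\times\Sigma_3)$ has a component $M$ with $\dim H^{n-1}(M;\Z/2)\ge3$.
\end{theorem}
\begin{proof}
By Proposition~\ref{empty}, some restriction of $F$ to $\Cob_n^\fr$ is nonempty on $S^{n-1}$. Apply Corollary~\ref{rankthree} to this restriction.
\end{proof}

\begin{theorem}\label{main}
Let $n>m\ge0$, and assume that $\theta$ is once-stable if $n=2$. Then every symmetric monoidal functor $F\colon\Cob_n^\theta\to\Cob_m^{\theta'}$ is trivial.
\end{theorem}
\begin{proof}
Compose $F$ with the functor to $\Csp$. A closed connected manifold $M$ of dimension at most $n-1$ has $\dim H^{n-1}(M;\Z/2)\le1$. So for $n\ge3$, the claim follows from Theorem~\ref{homotopical}.

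For $n\le2$ we check the hypothesis of Proposition~\ref{empty}. It is automatic if $m=0$. If $n=2$ and $m=1$, then $F(S^1)$ is a commutative algebra in $\Cob_1^{\theta'}$. By Lemma~\ref{algebra}, the three copies of any point of $F(S^1)$ lie in one component of the multiplication bordism. A connected compact $1$-manifold has at most two boundary points, so $F(S^1)$ is empty.
\end{proof}

\section{Smith homomorphisms and noninvertible field theories}\label{s:smith}

In this section we apply Theorem~\ref{main} to the sequence~\eqref{LES}.

\subsection{Which maps lift to functors}

Following~\cite{Smith}, an \emph{$(X,V)$-twisted $\xi$-structure} on $N$ is a map $f\colon N\to X$ with a $\xi$-structure on $TN\oplus f^*V$. The homomorphism $\sm_W$ sends $N$ to the zero set of a transverse section of $f^*W$, which has an $(X,V+W)$-twisted $\xi$-structure. We say that a symmetric monoidal functor $F$ between the corresponding bordism categories \emph{lifts} $\sm_W$ in degree $n$ if $[F(N)]=\sm_W[N]$ for every closed $n$-manifold $N$. We do not require $F(N)$ to be a zero set.

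\begin{corollary}\label{nolift}
Let $W$ have rank $r$, where $1\le r\le n$. Then $\sm_W$ has a lift in degree $n$ if and only if it is zero in that degree. This remains true for lifts to bordism $k$-categories or $(\infty,k)$-categories, for any $k\ge1$.
\end{corollary}
\begin{proof}
Twisted $\xi$-structures are pulled back from $B\O$, so they are once-stable. By Theorem~\ref{main}, the only functor is the trivial one, which lifts zero. Given a functor of higher bordism categories, take endomorphisms of the unit $k-1$ times and pass to homotopy categories. This produces a functor of ordinary bordism categories with the same values on closed $n$-manifolds.
\end{proof}

In the fully extended case the two category numbers differ, so one deloops the target $r$ times; the proof is unchanged. Theorem~\ref{main} also excludes lifts for unstable tangential structures when $n\ne2$.

\begin{remark}
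The other two maps in~\eqref{LES} do lift. The map $p$ forgets structure. The map $\delta$ replaces a manifold by the sphere bundle of $W$ over it~\cite[Appendix A]{Smith}, which raises dimension by $r-1$.
\end{remark}

\begin{example}
Conner-Floyd's homomorphism $\Omega_n^\O(B\Z/2)\to\Omega_{n-1}^\O(B\Z/2)$ takes $\mathbb{RP}^n$ to $\mathbb{RP}^{n-1}$, each with its tautological line bundle. It therefore has no lift in any degree $n\ge1$. It does have a right inverse which lifts, namely the functor sending $(N,L)$ to the projective bundle $\mathbb P(L\oplus\R)$ with its tautological line bundle.
\end{example}

\begin{example}
The Smith isomorphisms
\[\Omega_3^{\mathrm{Spin}}(B\Z/2)\xrightarrow{\cong}\Omega_2^{\mathrm{Pin}^-}\cong\Z/8,\qquad
\Omega_5^{\mathrm{Spin}\times_{\{\pm1\}}\Z/4}\xrightarrow{\cong}\Omega_4^{\mathrm{Pin}^+}\cong\Z/16\]
match the anomalies of fermionic theories with those of their domain walls~\cite{HKT}. Neither is induced by a functor of bordism categories.
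\end{example}

\subsection{Symmetry breaking for noninvertible theories}

On invertible theories, the dual of $\sm_W$ produces a bulk theory from a defect theory. There is no such construction for all topological field theories.

\begin{corollary}
Let $n,m,\theta,\theta'$ be as in Theorem~\ref{main}. Suppose that for each symmetric monoidal category $\mathsf C$ we are given a map $D_{\mathsf C}$ from isomorphism classes of theories $\Cob_m^{\theta'}\to\mathsf C$ to isomorphism classes of theories $\Cob_n^\theta\to\mathsf C$, naturally in $\mathsf C$. Then $D_{\mathsf C}$ sends every theory to the trivial theory.
\end{corollary}
\begin{proof}
Let $F$ be the image of the identity functor of $\Cob_m^{\theta'}$. By naturality, $D_{\mathsf C}(Z)\cong Z\circ F$, and $F$ is trivial by Theorem~\ref{main}.
\end{proof}

For fully extended theories there is still a fiber sequence, but its defect term has a different form. Let $W\to B$ have rank $r\ge1$, and let $\theta_W$ be the restriction of $\theta\colon B\to B\O(n)$ to the sphere bundle $S(W)$. Physically, restriction from $\theta$ to $\theta_W$ breaks the symmetry by an order parameter valued in $W$.

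Let $\mathsf C$ be a symmetric monoidal $(\infty,n)$-category. The cobordism hypothesis~\cite[Theorem 2.4.18]{Lur09} identifies the space of theories $\Bord_n^\theta\to\mathsf C$, naturally in $\theta$, with the space of sections of a bundle $\mathcal C\to B$. Its fiber is the space of fully dualizable objects of $\mathsf C$.

\begin{proposition}\label{fiber}
Assume the cobordism hypothesis, and let $Z\colon\Bord_n^\theta\to\mathsf C$ be any theory. There is a fiber sequence, based at $Z$ and its restriction,
\[\Gamma(B;\Omega^W_Z\mathcal C)\longrightarrow\mathrm{Fun}^\otimes(\Bord_n^\theta,\mathsf C)\longrightarrow\mathrm{Fun}^\otimes(\Bord_n^{\theta_W},\mathsf C),\]
where the fiber of $\Omega_Z^W\mathcal C$ at $b$ is the space of based maps $S^{W_b}\to(\mathcal C_b,Z(b))$. If $Z$ is the trivial theory, the first term is $\mathrm{Map}(B^{W+n-\theta},\mathrm{pic}\,\mathsf C)$, where $\mathrm{pic}\,\mathsf C$ is the Picard spectrum.
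\end{proposition}
\begin{proof}
Restriction is obtained by taking sections of the maps $\mathcal C_b\to\mathrm{Map}(S(W_b),\mathcal C_b)$. The homotopy fiber of such a map consists of the maps from the disk $D(W_b)$ which send the boundary to $Z(b)$. This proves the first claim.

If $Z$ is trivial, only the component of the unit contributes, because $S^{W_b}$ is connected. We may therefore replace $\mathsf C$ by its Picard $\infty$-groupoid. The space of theories is then $\mathrm{Map}(B^{n-\theta},\mathrm{pic}\,\mathsf C)$, and likewise for $\theta_W$~\cite{SP17}. Now apply the Smith cofiber sequence $S(W)^{n-\theta}\to B^{n-\theta}\to B^{W+n-\theta}$ of~\cite{Smith}.
\end{proof}

The first term describes invertible defects of codimension $r$ inside $Z$. Taking $Z$ trivial and letting $\mathsf C$ vary shows that the cofiber of $\Bord_n^{\theta_W}\to\Bord_n^\theta$ is the Picard $\infty$-groupoid $\Omega^\infty B^{W+n-\theta}$. Thus the Smith map does define a functor out of the bordism category, with this Picard $\infty$-groupoid as its target. By Theorem~\ref{main}, that target cannot be refined to a bordism category of zero sets.

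\end{document}
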